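\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof. }}{\ $\blacksquare$\par\bigskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\overline{\mathbb{F}}_p}
\newcommand{\Gp}{G(\mathbb{A}_f^p)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
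\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Hecke Eigensystems for $(\mathrm{mod}\ p)$ Unitary Modular Forms and Algebraic Modular Forms: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

J-P. Serre showed in his 1987 letter to J. Tate (\cite{Se}) that the Hecke eigenvalues of $(\mathrm{mod}\ p)$ elliptic modular forms can be read off from the quaternion algebra $\fB$ ramified at $p$ and $\infty$: they are the eigenvalues of the locally constant functions $\fB^{\times}\backslash(\fB\otimes\A_f)^{\times}\to\F$. Such functions are the first examples of the algebraic modular forms of B. Gross (\cite{Gr}). A. Ghitza (\cite{Gh}) carried Serre's theorem over to Siegel modular forms, and D. Reduzzi (\cite{Re}) to unitary groups attached to an imaginary quadratic field. This paper gives a short proof of Reduzzi's theorem.

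The theorem has since been extended to Shimura varieties of Hodge type by Y. Terakado and C.-F. Yu (\cite{TY}), who build on work of W. Goldring and J.-S. Koskivirta (\cite{GK}, Th. 11.1.1). S. Reppen (\cite{Rep}) applies the same method to other Hecke-stable subschemes, and the case of curves is taken up again in \cite{Ho} and \cite{FG}. The proofs that cover unitary groups, namely \cite{Re} and \cite{GK}, \cite{TY}, have three steps in common. First, a finite subset of the special fibre is identified with a double coset space by Rapoport-Zink uniformization, and the automorphic bundles on it are described by Dieudonn\'e theory. Second, an eigenform is replaced by its leading term along this subset. The Kodaira-Spencer isomorphism, whose behaviour under Hecke operators must be determined, turns that term into a form of a new weight. Third, eigensystems are lifted back by means of a vanishing theorem and a periodicity in the weight.

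The statement requires some notation. Let $p$ be an odd prime, inert in the imaginary quadratic field $k=\Q(\sqrt{\alpha})$, where $\alpha<0$ is a square-free integer. Let $r,s\geq 0$ be integers whose sum $g$ is positive and even, and let $N\geq 3$ be prime to $p$. Write $G=GU_g(k;r,s)$, and let $U(N)\subset\Gp$ be the principal congruence subgroup of level $N$. After embedding $k$ in $\fB$, put $\Phi=\diag(-\sqrt{\alpha}I_r,\sqrt{\alpha}I_s)$ and let $I$ be the $\Q$-group with
\[
I(\Q)=\{\gamma\in GU_g(\fB):\gamma\Phi=\Phi\gamma\}.
\]
Let $U_p\subset I(\Z_p)$ be the kernel of reduction modulo a uniformizer of $\fB\otimes\Q_p$. Eigensystems are taken with respect to any fixed commutative subalgebra of the prime-to-$p$ Hecke algebra, for instance the spherical algebra away from $2\alpha pN$. We prove the following result, which is Theorem 1.1 of \cite{Re}. Its precise form is Theorem \ref{main}.

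\begin{theorem}
A system of Hecke eigenvalues occurs in the $(\mathrm{mod}\ p)$ unitary modular forms of signature $(r,s)$ for $k$, of level $N$ and some weight $\rho:GL_g\to GL_m$, if and only if it occurs in the $(\mathrm{mod}\ p)$ algebraic modular forms for $I$, of level $U_p\times U(N)$ and some weight $\tau:G(U_r\times U_s)\to GL_{m'}$.
\end{theorem}

Since all weights are allowed, we do not keep track of them. The coordinates of a modular form are functions on the variety $P$ of bases of the Hodge bundle. The coordinates of an algebraic modular form are functions on the finite set $X=I(\Q)\backslash I(\A_f)/(U_p\times U(N))$, and $X$ sits inside $P$ as the Hecke orbit of one superspecial point $x$.

Given an eigenfunction $f$ on $P$, we evaluate it on the Hecke orbit of an \textit{infinitesimal deformation} $y$ of $x$, thick enough for the result to be non-zero. By Drinfeld's rigidity lemma, $y$ is fixed by the elements of $I(\Q)$ congruent to $1$ modulo some $p^n$. So we get an eigenfunction on $I$ of level $p^n$ at $p$, and the level drops to $U_p$ because a $p$-group has fixed vectors in characteristic $p$. In the other direction, $X$ lies in an affine open subset of $P$, so that functions on $X$ can be interpolated by modular forms.

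The argument thus makes no use of $p$-divisible groups, Dieudonn\'e modules, Rapoport-Zink spaces, the Kodaira-Spencer map, Hasse invariants or higher coherent cohomology. Its only deep inputs are the existence of the moduli scheme and of its compactifications (Theorems \ref{Kottwitz} and \ref{Lan}), on which the earlier proofs also rest. We also prove two points that \cite{Re} leaves implicit: that the superspecial orbit meets every connected component, and that the lifting can be done in a finite-dimensional Hecke module. The second point matters in signature $(1,1)$, where the moduli variety is an affine curve.

To our knowledge, the use of a single deformation in place of the second step above is new. Its ingredients are not. The rigidity lemma is Drinfeld's (\cite{Ka}, Lemma 1.1.3), and the action of the stabilizer of a point on its formal neighbourhood is familiar from C.-L. Chai's work on Hecke orbits (\cite{Ch}). The remark that pro-$p$ level does not affect $(\mathrm{mod}\ p)$ eigensystems goes back to \cite{Se}. S. Howe (\cite{Ho}) evaluates elliptic modular forms on a supersingular orbit at infinite level, and \cite{TY} embeds the double coset space in a principal bundle. Our lifting step is a variant of the ampleness argument of \cite{Se} and \cite{Gh}. The lemmas of Section 2 are standard facts, which we prove for completeness.

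Section 2 deals with the moduli scheme and the functions on $P$. Section 3 describes the orbit of $x$ and the deformations of $x$. The comparison of eigensystems is carried out in Section 4.

\section{Moduli of abelian schemes of unitary type}

We fix embeddings $\cO_k\subset W\subset\C$, where $W=W(\F)$, and we write $K=U(N)$. For a set $Z$, the space of all functions $Z\to\F$ is denoted by $C(Z)$.

\subsection{Unitary similitude groups}

Let $V=k^g$, with the alternating form
\[
\langle v,w\rangle=\Tr_{k/\Q}\left(\overline{v}^{t}\diag(-\sqrt{\alpha}I_r,\sqrt{\alpha}I_s)\,w\right).
\]
The group $G$ consists of the $k$-linear similitudes of this form, or equivalently of the Hermitian form $\diag(-I_r,I_s)$. Its integral structure comes from the lattice $\cO_k^g$. The multiplier of a similitude is denoted by $c$.

\begin{lemma}
\label{approx}
Let $V'$ be a non-degenerate Hermitian space of even dimension over $k$. Then $GU(V')(\Q)$ is dense in $GU(V')(\R)\times GU(V')(\Q_p)$.
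\end{lemma}

\begin{proof}
Let $v$ range over $\{\infty,p\}$. The elements $u\in U(V')(\Q_v)$ with $1+u$ invertible are dense, as one sees by multiplying by scalars of norm one close to $1$. They are the Cayley transforms $(1-b)(1+b)^{-1}$ of skew-adjoint endomorphisms $b$. These endomorphisms form a vector space defined over $\Q$, so $U(V')(\Q)$ is dense in $\prod_v U(V')(\Q_v)$.

Now let $(a_v)$ be a pair of similitudes, and choose $t\in\Q^{\times}$ such that both $t/c(a_v)$ are squares. Scaling the form by $t$ preserves its signature, and also its discriminant, as the dimension is even. Hermitian spaces over $k$ with the same dimension, signature and discriminant are isometric (\cite{Lh}). Hence $t=c(\gamma)$ for some $\gamma\in GU(V')(\Q)$. The pair $(\gamma^{-1}a_v)$ lies in $\prod_v\Q_v^{\times}U(V')(\Q_v)$, in which $\Q^{\times}U(V')(\Q)$ is dense.
\end{proof}

\subsection{The moduli scheme and its compactifications}

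For an open subgroup $L\subseteq K$ we consider tuples $(A,i,\overline{\lambda},\overline{\beta})$ over $W$-schemes, up to prime-to-$p$ quasi-isogeny, where:
\begin{enumerate}
\item $A$ is an abelian scheme of dimension $g$, and $i:\cO_k\to\End(A)\otimes\Z_{(p)}$ is an action for which $\sqrt{\alpha}$ has characteristic polynomial $(t+\sqrt{\alpha})^r(t-\sqrt{\alpha})^s$ on $\Lie A$;
\item $\overline{\lambda}$ is the class modulo $\Z_{(p)}^{\times}$ of a prime-to-$p$ polarization whose Rosati involution induces complex conjugation on $\cO_k$;
\item $\overline{\beta}$ is a monodromy-invariant $L$-orbit of $k$-linear symplectic similitudes $\beta:H_1(A,\A_f^p)\to V\otimes\A_f^p$.
\end{enumerate}
For $L=K$ this is the moduli problem of \cite{Re}. Neither it nor $G$ depends on the sign of $\langle\,,\rangle$. The groups $L$ are neat because $N\geq3$, and $G$ satisfies the Hasse principle because $g$ is even. We quote two foundational results.

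\begin{theorem}[Kottwitz; \cite{Ko}, \S\S5--8]
\label{Kottwitz}
The moduli problem is represented by a smooth quasi-projective $W$-scheme $\cS_L$. If $h\in\Gp$ and $h^{-1}Lh\subseteq K$, then $\beta\mapsto h^{-1}\beta$ defines a finite \'etale map $\pi_h:\cS_L\to\cS_K$. There are a homogeneous space $\mathfrak{D}$ under $G(\R)$ and identifications
\[
\cS_L(\C)=G(\Q)\backslash\mathfrak{D}\times G(\A_f)/(G(\Z_p)\times L)
\]
under which $\pi_h$ is right translation by $h$.
\end{theorem}

\begin{theorem}[Lan; \cite{La}, \S1.4.3 and Theorems 6.4.1.1, 7.2.4.1, 7.3.3.4]
\label{Lan}
The scheme $\cS_L$ is open and fibrewise dense in a smooth projective $W$-scheme $\overline{\cS}_L$, over which the universal abelian scheme extends to a semi-abelian scheme. Let $\mathbb{E}$ be the bundle of invariant differentials of the latter. There is a morphism from $\overline{\cS}_L$ to a projective $W$-scheme $\cS_L^{\ast}$ which restricts to an open immersion on $\cS_L$, and under which some ample line bundle pulls back to a positive power of $\det\mathbb{E}$.
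\end{theorem}

We write $S_L$ for the special fibre of $\cS_L$, and $S,\overline{S},S^{\ast}$ for those of $\cS_K,\overline{\cS}_K,\cS_K^{\ast}$. The preimage in $\overline{S}$ of $S\subseteq S^{\ast}$ is $S$ itself: $S$ is dense in this preimage, and it is closed there, being the image of a section of a separated morphism.

\subsection{Modular forms and the Hecke action}

Let $\overline{P}\to\overline{S}$ be the right $GL_g$-torsor of ordered bases of $\mathbb{E}$, and let $P$ be its restriction to $S$. Both are smooth over $\F$, and their rings of global functions satisfy $\cO(\overline{P})\subseteq\cO(P)$.

\begin{definition}
Let $\rho:GL_g\to GL_m$ be an algebraic representation over $\F$. The space of \textbf{unitary modular forms} $(\mathrm{mod}\ p)$ of level $N$ and weight $\rho$ is
\[
M_{\rho}=H^0(S,\mathbb{E}_{\rho})=\{F\in\cO(P)^m:F(yb)=\rho(b)^{-1}F(y)\text{ for }b\in GL_g\}.
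\]
We put $\overline{M}_{\rho}=M_{\rho}\cap\cO(\overline{P})^m=H^0(\overline{S},\mathbb{E}_{\rho})$. This space has finite dimension, since $\overline{S}$ is projective.
\end{definition}

Let $\cH=\F[K\backslash\Gp/K]$ be the prime-to-$p$ Hecke algebra. The element $T_h$ attached to $KhK=\coprod_j h_jK$ acts on the $K$-invariant functions on any right $\Gp$-set by
\begin{equation}
(T_hf)(y)=\sum\nolimits_j f(yh_j).
\label{hecke}
\end{equation}
For $L=K\cap hKh^{-1}$, the maps $\pi_1,\pi_h:S_L\to S$ change only the level structure, so they lift to the torsors of bases. The operator $T_h$ acts on $\cO(P)$ as pull-back by $\pi_h$ followed by the trace of $\pi_1$. It acts on $M_{\rho}$ one coordinate at a time.

Let $R$ be an Artinian local $\F$-algebra with algebraically closed residue field. Denote by $\widetilde{P}(R)$ the set of classes of tuples $(A,i,\overline{\lambda},\beta,\eta)$ over $R$, where $\beta$ is now a single similitude and $\eta$ is a basis of the invariant differentials of $A$. The group $\Gp$ acts on this set on the right by $\beta\mapsto h^{-1}\beta$, and $P(R)=\widetilde{P}(R)/K$. Finite \'etale covers of $\Spec R$ split, so formula (\ref{hecke}) holds in $R$ for all $f\in\cO(P)$ and $y\in\widetilde{P}(R)$.

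\begin{lemma}
\label{stable}
The subspace $\cO(\overline{P})$ of $\cO(P)$ is stable under $\cH$. Hence so is $\overline{M}_{\rho}\subseteq M_{\rho}$.
\end{lemma}

\begin{proof}
Let $f\in\cO(\overline{P})$. As $\overline{P}$ is normal, it suffices to show that $T_hf$ belongs to the local ring $D$ of $\overline{P}$ at any point of codimension one. Let $Q$ be the fraction field of $D$ and $y\in P(Q)$ the tautological point. By (\ref{hecke}), $(T_hf)(y)=\sum_jf(y_j)$, where the $y_j$ are points of $P$ over a finite extension $Q'$ of $Q$. Enlarging $Q'$, we may assume that the abelian varieties of $y$ and $y_j$ are related by a prime-to-$p$ quasi-isogeny over $Q'$ which matches the bases of differentials.

Choose a discrete valuation ring $D'$ of $Q'$ with $D'\cap Q=D$. The images of $y$ and $y_j$ in $\overline{S}$ extend to $D'$-points, and these give semi-abelian models over $D'$. Homomorphisms between the generic fibres of semi-abelian schemes over $D'$ extend uniquely (\cite{FC}, Ch. I, Prop. 2.7). So a prime-to-$p$ quasi-isogeny identifies the $D'$-modules of invariant differentials of the models. The basis attached to $y$ is a $D'$-basis, hence so is the one attached to $y_j$. Thus $y_j\in\overline{P}(D')$, and $(T_hf)(y)\in D'\cap Q=D$.
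\end{proof}

\begin{lemma}
\label{interpolation}
For every finite set $Z\subset P(\F)$, restriction $\cO(\overline{P})\to C(Z)$ is surjective.
\end{lemma}

\begin{proof}
Some positive power of the ample bundle on $S^{\ast}$ has a section that vanishes on $S^{\ast}\smallsetminus S$ and at no point of the image of $Z$. Its non-vanishing locus $S'$ is an affine open subset of $S$. Since $\det\mathbb{E}$ is trivial on $\overline{P}$, the section pulls back to a function $\theta\in\cO(\overline{P})$. The non-vanishing locus of $\theta$ is the affine variety $P|_{S'}\supseteq Z$, whose coordinate ring is therefore $\cO(\overline{P})[1/\theta]$. So any function on $Z$ is the restriction of some $f/\theta^n$ with $f\in\cO(\overline{P})$. The values of $\theta$ on $Z$ are roots of unity. After multiplying numerator and denominator by a power of $\theta$, we have $\theta^n=1$ on $Z$.
\end{proof}

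\subsection{Connected components}

\begin{lemma}
\label{components}
Let $x\in\widetilde{P}(\F)$. Every connected component of $P$ contains the image of $xh$ for some $h\in\Gp$.
\end{lemma}

\begin{proof}
Since $GL_g$ is connected, we may argue on $S$. The Stein factorization of the smooth proper scheme $\overline{\cS}_L$ is finite \'etale over $W$, hence split. So the connected components of $\overline{\cS}_L$ have geometrically irreducible fibres, and by density so do those of $\cS_L$. This gives bijections $\pi_0(S_L)=\pi_0(\cS_L)=\pi_0(\cS_L(\C))$, compatible with the maps $\pi_h$.

Fix $z\in\mathfrak{D}$. By Lemma \ref{approx} we have $G(\R)\times G(\Q_p)=G(\Q)\cdot(G(\R)^{+}\times G(\Z_p))$, where $G(\R)^+$ is the identity component. So every component of $\cS_K(\C)$ contains a point $[z,a]$ with $a\in\Gp$. Let $Y_0$ be the component of $S$ below $x$, let $Y$ be any component, and let $[z,a_0]$ and $[z,a]$ lie on their complex counterparts. Put $h=a_0^{-1}a$ and $L=K\cap hKh^{-1}$. The point $[z,a_0]$ of $\cS_L(\C)$ determines a component $Y'$ of $S_L$ with $\pi_1(Y')\subseteq Y_0$ and $\pi_h(Y')\subseteq Y$. The map $Y'\to Y_0$ is finite \'etale, hence surjective. So $Y'$ contains the image of $xu$ for some $u\in K$, and $xuh$ lies over $Y$.
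\end{proof}

\section{Uniformization of a superspecial Hecke orbit}

\subsection{The base point and the group $I$}

We use the same base point as \cite{Re}. Let $E_0$ be a supersingular elliptic curve over $\F$, so that $\fR=\End E_0$ is a maximal order of $\fB$. The completion $\fR_p$ is the unique maximal order of $\fB\otimes\Q_p$. Let $\Pi$ be a uniformizer, so that $\fR_p/(\Pi)\simeq\mathbb{F}_{p^2}$. The action of $\fR$ on $\Lie E_0$ factors through an embedding of this residue field in $\F$.

Since $k$ splits neither at $p$ nor at $\infty$, there is $\varphi\in\fB$ with $\varphi^2=\alpha$. It lies in $\fR\otimes\Z_{(p)}$, and we choose its sign so that it acts on $\Lie E_0$ as $\sqrt{\alpha}$. We identify $k$ with $\Q(\varphi)$, so that $\Phi=\diag(-\varphi I_r,\varphi I_s)$.

Let $A_0=E_0^g$, with the product polarization $\lambda_0$ and the action $i_0(\sqrt{\alpha})=\Phi$. The Rosati involution on $M_g(\fB)$ is $\gamma\mapsto\gamma^{\ast}=\overline{\gamma}^{t}$. We have $\Phi^{\ast}=-\Phi$, and $\Phi$ has the required characteristic polynomial on $\Lie A_0$.

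A level structure exists. Indeed, $H_1(E_0,\A_f^p)$ is free of rank one over $k\otimes\A_f^p$. Perfect alternating forms in rank two are proportional, so in a basis the Weil pairing is a unit multiple of $\Tr(\overline{v}\sqrt{\alpha}w)$. Using this coordinate on the last $s$ factors of $A_0$, and its conjugate on the first $r$, we get a $k$-linear similitude $H_1(A_0,\A_f^p)\to V\otimes\A_f^p$. Fix any such similitude $\beta_0$ and any basis $\eta_0$ of invariant differentials, and set
\[
x=(A_0,i_0,\overline{\lambda}_0,\beta_0,\eta_0)\in\widetilde{P}(\F).
\]

The group $I$ is defined inside $GL_g(\fB)$ by the conditions that $\gamma\Phi=\Phi\gamma$ and that $\gamma^{\ast}\gamma=c(\gamma)$ is a central scalar. Thus $I(\Q)$ is the group of self-quasi-isogenies of $(A_0,i_0,\overline{\lambda}_0)$. The algebra $M_g(\fB)\otimes\A_f^p$ is the full endomorphism algebra of $H_1(A_0,\A_f^p)$, and $\ast$ is the adjoint for the Weil pairing. Hence $\gamma\mapsto\beta_0H_1(\gamma)\beta_0^{-1}$ is an isomorphism $I(\A_f^p)\to\Gp$, which we treat as an identification.

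The group $I$ is itself a unitary similitude group. Choose $j\in\fB^{\times}$ anticommuting with $\varphi$, and let
\[
V'=\{w\in\fB^g:\Phi w=w\varphi\}=(jk)^r\oplus k^s.
\]
This is a right $k$-vector space of dimension $g$ with $V'\otimes_k\fB=\fB^g$, and $w^{\ast}w'$ is a positive definite $k$-valued Hermitian form on it. The centralizer of $\Phi$ in $M_g(\fB)$ is $\End_kV'$, so $I=GU(V')$.

\subsection{The orbit of the base point}

Put $I(\Z_p)=I(\Q_p)\cap GL_g(\fR_p)$ and $U_p=I(\Q_p)\cap(1+\Pi M_g(\fR_p))$, and define
\[
\Gamma=I(\Q)\cap U_p,\qquad X=I(\Q)\backslash I(\A_f)/(U_p\times K).
\]
The set $X$ is finite, by the finiteness of class numbers (\cite{Bo}, Th. 5.1). Lemma \ref{approx}, applied to $V'$, gives $I(\Q_p)=I(\Q)U_p$, so that
\[
X=\Gamma\backslash\Gp/K.
\]
The algebra $\cH$ acts on $C(X)$ by (\ref{hecke}).

\begin{proposition}
\label{orbit}
The map $h\mapsto xh$ induces an injection $X\to P(\F)$, and restriction $\cO(P)\to C(X)$ is $\cH$-linear.
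\end{proposition}

\begin{proof}
By definition, $xh=x$ in $\widetilde{P}(\F)$ if and only if there is a prime-to-$p$ self-quasi-isogeny $\gamma$ of $(A_0,i_0,\overline{\lambda}_0)$ with $h^{-1}\beta_0H_1(\gamma)=\beta_0$ that fixes $\eta_0$. The first condition says that $h=\gamma$. The second says that $\gamma$ acts trivially on $\Lie A_0$, that is, $\gamma\equiv1\pmod{\Pi}$. So the stabilizer of $x$ is $\Gamma$. Dividing by $K$ gives the injection, and linearity follows from (\ref{hecke}).
\end{proof}

\subsection{Deformations of the base point}

For $n\geq1$ let $\Gamma_n=I(\Q)\cap(1+p^nM_g(\fR_p))$. This is a normal subgroup of $\Gamma$. The quotient $\Gamma/\Gamma_n$ is a finite $p$-group, since it embeds in $(1+\Pi M_g(\fR_p))/(1+p^nM_g(\fR_p))$.

\begin{lemma}
\label{rigidity}
Let $(R,\fm)$ be an Artinian local $\F$-algebra with residue field $\F$ and $\fm^n=0$. If $y\in\widetilde{P}(R)$ reduces to $x$, then $y\gamma=y$ for all $\gamma\in\Gamma_n$.
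\end{lemma}

\begin{proof}
Write $y=(A,i,\overline{\lambda},\beta,\eta)$ and let $\overline{A}$ be the special fibre of $A$. The isomorphism between the reduction of $y$ and $x$ identifies $\End(\overline{A})\otimes\Z_{(p)}$ with $M_g(\fR\otimes\Z_{(p)})$.

We first recall Drinfeld's proof that $p^{n-1}u$ lifts to $A$ for every $u\in\End\overline{A}$. For an $R$-algebra $R'$, the map $A(R')\to A(R'/\fm R')$ is surjective by smoothness. Its kernel has a filtration with quotients $\Lie A\otimes_R(\fm^{j}R'/\fm^{j+1}R')$ for $1\leq j<n$, so it is killed by $p^{n-1}$. Given $a\in A(R')$, choose a lift $a'\in A(R')$ of $u(a\bmod\fm)$. Then $a\mapsto p^{n-1}a'$ is well defined, additive and functorial in $R'$. It is the required lift.

Now let $\gamma=1+p^nu\in\Gamma_n$, so that $u\in M_g(\fR\otimes\Z_{(p)})$. Let $v\in\End(A)\otimes\Z_{(p)}$ lift $p^{n-1}u$. Then $\widetilde{\gamma}=1+pv$ lifts $\gamma$, and $\gamma^{-1}$ lifts in the same way. Homomorphisms of abelian schemes over $R$ are determined by their reductions (\cite{MFK}, Cor. 6.2). Hence $\widetilde{\gamma}$ is invertible, commutes with $i$ and preserves $\overline{\lambda}$. It fixes $\eta$, because $p=0$ in $R$. Finally $\gamma^{-1}\beta H_1(\widetilde{\gamma})=\beta$, as this can be checked on the special fibre. So $\widetilde{\gamma}$ is an isomorphism from $y$ to $y\gamma$.
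\end{proof}

\section{Comparison of Hecke eigensystems}

Fix a commutative $\F$-subalgebra $\mathbb{T}\subseteq\cH$. A \textit{system of Hecke eigenvalues} is an $\F$-algebra homomorphism $\chi:\mathbb{T}\to\F$. It \textit{occurs} in an $\cH$-module if that module contains a vector $f\neq0$ with $Tf=\chi(T)f$ for all $T\in\mathbb{T}$.

\subsection{Algebraic modular forms}

Let $G(U_r\times U_s)$ be the algebraic group over $\mathbb{F}_p$ of unitary similitudes of $\mathbb{F}_{p^2}^g$ that are block diagonal of type $(r,s)$, and let $G(p)$ be its group of rational points. The reduction of $\Phi$ modulo $\Pi$ acts on the two blocks by distinct scalars. So reduction defines a homomorphism $I(\Z_p)\to G(p)$, $u\mapsto u\bmod\Pi$, whose kernel is $U_p$.

\begin{definition}
Let $\tau:G(U_r\times U_s)\to GL_m$ be an algebraic representation over $\F$. The space of \textbf{algebraic modular forms} $(\mathrm{mod}\ p)$ for $I$, of level $U_p\times U(N)$ and weight $\tau$, is the $\cH$-module
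\[
M_{\tau}^{\mathrm{alg}}=\{F\in C(X)^m:F(au)=\tau(u\bmod\Pi)^{-1}F(a)\text{ for }a\in X,\ u\in I(\Z_p)\}.
\]
\end{definition}

\begin{lemma}
\label{algebraic}
There are a representation $\tau$ defined over $\mathbb{F}_p$ and an $\cH$-linear injection $C(X)\to M_{\tau}^{\mathrm{alg}}$.
\end{lemma}

\begin{proof}
View $\Delta=I(\Z_p)/U_p$ as a subgroup of $G(p)$. Let $G(U_r\times U_s)$ act on its coordinate ring over $\mathbb{F}_p$ by left translation. This ring maps onto the space of functions $\Delta\to\mathbb{F}_p$. The latter is a free $\mathbb{F}_p[\Delta]$-module, so the map has a $\Delta$-equivariant section $\sigma$. The image of $\sigma$ lies in a finite-dimensional subrepresentation $\tau$ of the coordinate ring. Extend $\sigma$ linearly to $\F$, and send $\phi\in C(X)$ to the form $a\mapsto\sigma(\delta\mapsto\phi(a\delta))$.
\end{proof}

\subsection{The correspondence}

Let $C_n=C(\Gamma_n\backslash\Gp/K)$, with the action (\ref{hecke}) of $\cH$. The $p$-group $\Gamma/\Gamma_n$ acts on $C_n$ by left translation. This action commutes with $\cH$, and its space of invariants is $C(X)$.

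\begin{proposition}
\label{down}
For every non-zero $f\in\cO(P)$ there are an integer $n\geq 1$ and an $\cH$-linear map $\cO(P)\to C_n$ that does not kill $f$.
\end{proposition}

\begin{proof}
Choose a connected component of $P$ on which $f$ is not zero. By Lemma \ref{components} it contains the image of some $xh$. Let $(\cO,\fm)$ be the local ring of $P$ at this point. The component is integral, so $f\neq0$ in $\cO$. By Krull's intersection theorem, $f\neq0$ in $R=\cO/\fm^n$ for some $n$. Lift the tautological point of $P(R)$ to a point of $\widetilde{P}(R)$ that reduces to $xh$, and write this point as $yh$. Then $y$ reduces to $x$, and $f(yh)\neq0$.

Choose an $\F$-linear form $\ell:R\to\F$ with $\ell(f(yh))\neq0$, and send $f'\in\cO(P)$ to the function
\[
a\longmapsto\ell\left(f'(ya)\right),\qquad a\in\Gp.
\]
This function is right $K$-invariant, and it is left $\Gamma_n$-invariant by Lemma \ref{rigidity}. The resulting map is $\cH$-linear by (\ref{hecke}), and the image of $f$ is non-zero at $h$.
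\end{proof}

\begin{proposition}
\label{up}
There are a representation $\rho$ of $GL_g$ defined over $\Z$ and an $\cH$-linear surjection $\overline{M}_{\rho}\to C(X)$.
\end{proposition}

\begin{proof}
Let $GL_g$ act on $\Z[GL_g]$ by left translation. This ring is the increasing union of the subrepresentations
\[
\rho_d=\{q\cdot\det{}^{-d}:q\text{ a polynomial of degree at most }(g+1)d\text{ in the matrix entries}\},
\]
each of which is free of finite rank. Let $e$ denote evaluation at the identity matrix. For $f\in\cO(\overline{P})$, the function $(y,b)\mapsto f(yb)$ on $\overline{P}\times GL_g$ lies in $\cO(\overline{P})\otimes\rho_d$ for all large $d$. Viewed as a function $F$ on $\overline{P}$ with values in $\rho_d$, it satisfies $F(yb)=\rho_d(b)^{-1}F(y)$. So $F\in\overline{M}_{\rho_d}$ and $e\circ F=f$.

By Proposition \ref{orbit} and Lemma \ref{interpolation}, the restrictions of finitely many $f\in\cO(\overline{P})$ span $C(X)$. Hence, for large $d$, the map $F\mapsto(e\circ F)|_X$ sends $\overline{M}_{\rho_d}$ onto $C(X)$. It is a map of $\cH$-modules by Lemma \ref{stable} and Proposition \ref{orbit}.
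\end{proof}

\begin{theorem}
\label{main}
Let $p$ be an odd prime, inert in the imaginary quadratic field $k$. Let $r,s\geq0$ with $g=r+s$ positive and even, and let $N\geq3$ be prime to $p$. For a system of Hecke eigenvalues $\chi$, the following are equivalent:
\begin{description}
\item[(a)] $\chi$ occurs in $M_{\rho}$ for some algebraic representation $\rho$ of $GL_g$;
\item[(b)] $\chi$ occurs in $M_{\tau}^{\mathrm{alg}}$ for some algebraic representation $\tau$ of $G(U_r\times U_s)$;
\item[(c)] $\chi$ occurs in $C(X)$.
\end{description}
There are finitely many such $\chi$. One representation $\rho$ defined over $\Z$, and one representation $\tau$ defined over $\mathbb{F}_p$, serve for all of them.
\end{theorem}

\begin{proof}
A non-zero coordinate of an eigenform in $M_{\tau}^{\mathrm{alg}}$ is an eigenvector in $C(X)$, so (b) implies (c). The converse follows from Lemma \ref{algebraic}.

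Assume (a). A non-zero coordinate of the eigenform is a $\chi$-eigenvector in $\cO(P)$. By Proposition \ref{down}, the $\chi$-eigenspace of some $C_n$ is non-zero. The finite $p$-group $\Gamma/\Gamma_n$ acts on this $\F$-vector space, and therefore fixes a non-zero vector of it. That vector lies in $C(X)$, which gives (c).

Assume (c), and take the surjection $\overline{M}_{\rho}\to C(X)$ of Proposition \ref{up}. We conclude as in \cite{AS}, Prop. 1.2.2. The finite-dimensional space $\overline{M}_{\rho}$ is the direct sum of its generalized eigenspaces for $\mathbb{T}$, and each of them maps into the corresponding generalized eigenspace of $C(X)$. So the one belonging to $\chi$ is non-zero. It contains an eigenvector, which gives (a).

The space $C(X)$ is finite-dimensional, and the representations given by Lemma \ref{algebraic} and Proposition \ref{up} do not depend on $\chi$. This proves the last two assertions.
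\end{proof}

\begin{remark}
The Hecke operators are normalized by the same formula (\ref{hecke}) on both sides, and no rescaling was needed. Multiplying $T_h$ by a fixed integral power of the adelic norm $|c(h)|$ on one side only would not affect the equivalence. Indeed, $\nu(a)=c(a_p)\,|c(a)|\bmod p$ is a nowhere vanishing function on $X$, and $T_h(\nu\phi)=|c(h)|\,\nu\,T_h\phi$.
\end{remark}

\begin{remark}
The proof also applies to the whole non-commutative algebra $\cH$: the simple constituents of the finite-dimensional $\cH$-submodules of the spaces $M_{\rho}$ are exactly those of $C(X)$, and hence those of the spaces $M_{\tau}^{\mathrm{alg}}$. One inclusion is Proposition \ref{up}. For the other, Proposition \ref{down} embeds any such submodule in a finite sum of modules $C_n$. The augmentation ideal $J$ of $\F[\Gamma/\Gamma_n]$ is nilpotent, so the subspaces $C_n[J^i]$ killed by $J^i$ form a finite filtration of $C_n$. Each quotient $C_n[J^{i+1}]/C_n[J^i]$ embeds in $\mathrm{Hom}_{\F}(J^i,C(X))$, which is a sum of copies of $C(X)$.
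\end{remark}

\end{document}
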